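\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cond}[Thm]{Condition}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ah}{\hat A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}

\title{On Hydrodynamic Limits in Arbitrary Non-reversible Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study attractive zero-range processes, with rates of power-like growth, whose particles follow an arbitrary finite Markov chain. We show that the law of the process stays close, in Wasserstein distance, to the product measure whose density solves the nonlinear forward equation of the chain. The error is polynomial, and the environment enters it only through a time scale and an averaged return probability. No reversibility, sector condition, stationarity or scaling limit is assumed, so that one estimate covers diffusion, transport with shocks, and trapping. We deduce hydrodynamic limits in balanced environments and in transient one dimensional environments, where the interaction moves the ballistic threshold. Unregularized Sinai-type environments are a further example.
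\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to derive the bulk behavior of zero-range particles from the motion of a single particle, without imposing any structure on the environment. Our main interest is in non-reversible environments. There the same microscopic rule may produce a parabolic equation, a conservation law with shocks, or an evolution supported on traps, and the known methods treat these regimes separately, when at all.

\medskip
{\it Sinai-type environments.} Landim, Pacheco, Sethuraman and Xue \cite{LPSX} considered zero-range particles on a torus which jump to the right with probability $1/2+r_x/\sqrt N$, where the $r_x$ are centered and i.i.d. One particle then converges to a Brox diffusion, and the density is expected to solve
\begin{equation}\label{sinai}
\partial_t\rho=\tfrac12\Delta\Phi(\rho)-2\nabla\big(W'\Phi(\rho)\big),
\end{equation}
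with $W'$ a white noise. They proved a hydrodynamic limit after averaging the environment over macroscopic blocks. The averaging was removed at the level of the equation in \cite{FHSX}, and the direct limit is recorded as open in \cite{HLS}. Behind this example lies a general question: does the scaling behavior of one particle in an environment always determine the hydrodynamics of many?

\medskip
{\it Hydrodynamics in random environments.} Among symmetric conductances, the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV} can be combined with homogenization; see Gon\c calves and Jara \cite{GJ} and Faggionato \cite{F}. Bal\'azs and Maxey-Hawkins \cite{BM} applied Yau's method \cite{Y} to a non-reversible environment with two lanes, and noted that general divergence-free environments seem beyond their approach. In the Euler scaling, Rezakhanlou's theorem \cite{R} has been extended to disordered systems on $\Z$ with bounded rates \cite{BGRS,BMRS}. For unbounded rates in a transient i.i.d.\ environment, the results known to us concern independent particles; they are due to Peterson \cite{P} and to Jara and Peterson \cite{JP}.

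Rates of convergence in Wasserstein distance were obtained by Marahrens, Menegaki and Mouhot \cite{MMM} for translation invariant, mean-zero processes. Their rate is polynomial in dimension one and logarithmic in dimension two. As they point out, the quantitative methods they survey rely on a regular limit, and so exclude shocks.

\medskip
{\it Summary of results.} Let $r(x,y)$ be the jump rates of any Markov chain on a finite set. We compare the zero-range process with the system
\begin{equation}\label{forward}
\partial_t\rho_x=\sum_y\big\{\Phi_y(\rho_y)\,r(y,x)-\Phi_x(\rho_x)\,r(x,y)\big\},
\end{equation}
where $\Phi_x(\rho)$ is the mean jump rate at $x$ in equilibrium at density $\rho$. Theorem \ref{main} states that, on the time scale $\theta$ on which \eqref{forward} evolves, the process can be coupled with the product measure of density $\rho(t)$ so that only a fraction $O(\e^{1/72})$ of the particles disagree. Here $\e$ is small as soon as a typical particle, moving by the symmetrized chain, spreads over a region containing many particles in a time short compared with $\theta$. The constants do not depend on the chain.

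Hydrodynamic limits are thereby reduced to a deterministic problem, and Theorem \ref{transfer} reduces that problem to the convergence of one time-reversed walk. We work out three cases. In a transient environment with Kesten exponent $\kappa$ and rate $g(k)=k^a$, the limit is a conservation law if $a\kappa>1$, and a nonlinear transport between traps if $a\kappa<1$. In a balanced environment on $\Z^d$ it is a nonlinear heat equation. In a Sinai-type environment it is \eqref{sinai}.

The proof has three ingredients. First, as there are no boxes on which to average, we build blocks from the law of the process itself: two sites are grouped together when adding a particle at either has nearly the same effect on the density of the law. Second, the relative entropy method cannot be run along a solution with shocks. We run it instead around one step of the implicit Euler scheme for \eqref{forward}, which is always regular enough. For this we construct an auxiliary particle system for which that step is almost stationary. Third, coupling the true process with the auxiliary one gives a microscopic version of B\'enilan's inequality \cite{B}. It plays the role of the Kruzhkov inequalities in \cite{R}, but does not refer to space. The argument is closed by a recursion from nonlinear semigroup theory \cite{CL,Ko}. The Wasserstein contraction is used as in \cite{MMM}, and the Dirichlet form is written through one added particle as in \cite{HS,LPSX}.

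Unlike \cite{LPSX}, we assume that the process is attractive and starts near local equilibrium. Bounded rates $g$ are not covered, and we have not tried to optimize the exponent.

\section{Model description}

Let $V$ be a finite set and $r(x,y)\ge0$ jump rates on $V$. Let $\pi$ be a strictly positive invariant measure for these rates. It is not normalized: its mass $M=\pi(V)$ will be the order of the number of particles. We write $\|f\|=\sum_x\pi_x|f_x|$. The time-reversed walk has generator
\[
(\Ah f)_x=\pi_x^{-1}\sum_y\pi_y\,r(y,x)(f_y-f_x).
\]
The zero-range process on $\N_0^V$ is generated by
\[
L\Psi(\eta)=\sum_{x,y}g_x(\eta_x)\,r(x,y)\big\{\Psi(\eta-\delta_x+\delta_y)-\Psi(\eta)\big\}.
\]
Its law at time $t$, when started from $\mu$, is denoted by $\mu S_t$. We suppose that $g_x(0)=0<g_x(1)$ and that, for some $K\ge1$ and with $n_x=\lceil\pi_x\rceil$,
\begin{enumerate}
\item[(G1)] $(l/k)^{1/K}\le g_x(l)/g_x(k)\le(l/k)^K$ for all $1\le k\le l$;
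\item[(G2)] $K^{-1}\le g_x(n_x)/n_x\le K$.
\end{enumerate}
Both conditions hold, whatever $\pi$, if the increments of $g_x$ lie between two positive constants. Condition (G1) also holds for $g(k)=k^a$ with any $a>0$.

Condition (G2) is only a normalization. Replacing $(g_x,r(x,\cdot),\pi_x)$ by $(w_xg_x,r(x,\cdot)/w_x,w_x\pi_x)$ does not change the process. If $g_x$ is interpolated linearly and $w_x=g_x^{-1}(\pi_x)/\pi_x$, then (G1) implies (G2) with constant $2^K$.

Fix $\Lambda>1$ and let $I=[\Lambda^{-1},\Lambda]$. In the main estimate and its proof, $c$ and $C$ denote positive constants depending only on $K$ and $\Lambda$.

\subsection{Invariant measures}
For $\sigma:V\to[0,\infty)$, let $\nu_\sigma$ be the product measure with marginals
\[
\nu_\sigma(\eta_x=k)\ \propto\ \frac{(\sigma_x\pi_x)^k}{g_x(1)\cdots g_x(k)} .
\]
These marginals increase stochastically with $\sigma_x$, and
\begin{equation}\label{ibp}
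E_{\nu_\sigma}[g_x(\eta_x)\Psi(\eta)]=\sigma_x\pi_x\,E_{\nu_\sigma}[\Psi(\eta+\delta_x)].
\end{equation}
It follows that $\nu_\alpha$ is invariant for every constant $\alpha$. We write the mean of $\eta_x$ as $\pi_xb_x(\sigma_x)$, and $b(\sigma)$ for the function $x\mapsto b_x(\sigma_x)$. In the variable $\sigma_x=\Phi_x(\rho_x)/\pi_x$, equation \eqref{forward} reads
\begin{equation}\label{ode}
\partial_t\,b(\sigma_t)=\Ah\sigma_t .
\end{equation}

For an integer $\ell$, let $\hat k$ be the point of $[\lfloor n_x/\ell\rfloor,\ell n_x]$ nearest to $k$, and set $T_x(k)=(n_x+k)^{K+2}\mathbf 1\{k\ne\hat k\}$. A law is called {\it dominated} if it lies stochastically between $\nu_{1/\Lambda}$ and $\nu_\Lambda$.

\begin{Lem}\label{marg}
There is $\ell_0=\ell_0(K,\Lambda)$ such that the following hold for $\ell\ge\ell_0$.
\begin{enumerate}
\item[(a)] For all $j,k\ge0$,
\[
c\ell^{-K}\big(|j-k|-T_x(j)-T_x(k)\big)\le|g_x(j)-g_x(k)|\le C\big(\ell^K|j-k|+T_x(j)+T_x(k)\big).
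\]
\item[(b)] If $\mu$ is dominated, then $E_\mu T_x(\eta_x)\le C(1\wedge\pi_x)e^{-c\ell}$.
\item[(c)] For $\alpha\in I$ we have $b_x(\alpha)\le C$ and $c\le b_x'(\alpha)\le C$. Under $\nu_\alpha$, the variances of $\eta_x$ and $g_x(\eta_x)$ are at most $C\pi_x$.
\end{enumerate}
\end{Lem}

\begin{proof}
We drop the index $x$. By (G1), $g(k+1)-g(k)$ is within a factor $K$ of $g(k+1)/(k+1)$. Hence the increments of $g$ on $[\lfloor n/\ell\rfloor,\ell n]$ lie in $[c\ell^{-K},C\ell^K]$. Also $g(k)\le C(n+k)^K$. Comparing $j,k$ with $\hat j,\hat k$ gives (a).

Choose an integer $\ell_1$ such that $g(k)\ge2\Lambda n$ for $k\ge\ell_1n$ and $g(k)\le n/(4\Lambda)$ for $k\le n/\ell_1$. Put $\ell_0=2\ell_1$. By \eqref{ibp}, $\nu_\Lambda(\eta\ge1)\le C(1\wedge\pi)$. Beyond $\ell_1n$ the weights of $\nu_\Lambda$ decrease by a factor at least $2$ at each step, so that $\nu_\Lambda(\eta=k)\le C(1\wedge\pi)2^{-k/2}$ for $k>\ell n$. The event $\{\eta<\lfloor n/\ell\rfloor\}$ is empty unless $n\ge\ell$. In that case $\pi\ge n/2$, and the same argument bounds its $\nu_{1/\Lambda}$-probability by $Ce^{-cn}$. This proves (b).

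For (c), take $\ell=\ell_0$. Then $E\eta\le\ell_0n\,\nu_\Lambda(\eta\ge1)+ET\le C\pi$. By \eqref{ibp},
\[
\operatorname{Cov}(\eta,g(\eta))=\alpha\pi,\qquad \Var g(\eta)=\alpha\pi\,E[g(\eta+1)-g(\eta)]\le C\pi .
\]
Schwarz's inequality gives $\Var\eta\ge c\pi$. With $\eta'$ an independent copy of $\eta$, we have $2\alpha\pi=E(\eta-\eta')(g(\eta)-g(\eta'))\ge c\Var\hat\eta$, while $E(\eta-\hat\eta)^2\le ET\le C\pi$. Thus $\Var\eta\le C\pi$. Finally, $\alpha\pi b'(\alpha)=\Var\eta$.
\end{proof}

\section{Results}

We first state the general estimate. We then turn to scaling limits and to examples.

\subsection{Main result}
Laws on $\N_0^V$ will be compared in the distance
\[
\dd(\mu,\mu')=\inf E\sum_x|\eta_x-\eta_x'|,
\]
the infimum being over couplings. Let $p_\tau(x,y)$ be the transition function of the symmetrized walk, which is reversible for $\pi$ and has conductances $c(x,y)=\frac12\{\pi_xr(x,y)+\pi_yr(y,x)\}$. Set
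\[
\delta(\tau)=\frac1M\sum_{x\in V}\min\{\pi_x,\,p_\tau(x,x)\}.
\]
The ratio $\pi_x/p_\tau(x,x)$ measures the mass over which the walk from $x$ has spread by time $\tau$. Thus $\delta(\tau)$ is small when this mass is large for most starting points.

\begin{Cond}\label{cond}
The profile $\sigma_0:V\to I$ and the numbers $\theta,\e>0$ satisfy
\[
\|\Ah\sigma_0\|\le M/\theta\qquad\text{and}\qquad\delta(\e\theta)\le\e .
\]
\end{Cond}

The first inequality says that the profile moves no faster than on the time scale $\theta$. The second is the only assumption on the environment.

\begin{Thm}\label{main}
Assume (G1), (G2) and Condition \ref{cond}, and let $\sigma_t$ solve \eqref{ode}. There is $C=C(K,\Lambda)$ such that, for every initial law $\mu$ and every $t\ge0$,
\[
\dd(\mu S_t,\nu_{\sigma_t})\le\dd(\mu,\nu_{\sigma_0})+C\,(1+t/\theta)\,\e^{1/72}M .
\]
\end{Thm}

This contains a law of large numbers. Indeed, by Lemma \ref{marg}(c), for any $F:V\to[-1,1]$,
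\begin{equation}\label{lln}
E_{\mu S_t}\Big|\sum_xF_x\big\{\eta_x-\pi_xb_x(\sigma_t(x))\big\}\Big|\le\dd(\mu S_t,\nu_{\sigma_t})+C\sqrt M .
\end{equation}

For example, take an irreducible, finite range, translation invariant walk on $(\Z/N\Z)^d$, with $\pi\equiv1$ and a smooth profile. Then $\theta$ is of order $N$, or $N^2$ if there is no drift, and $\delta(\tau)=O(\tau^{-d/2}+N^{-d})$. The error per particle is a negative power of $N$ in every dimension, before and after shocks.

A large mass cannot replace the assumption on $\delta$. If $V$ consists of many disconnected copies of one fixed system, the error per particle does not depend on the number of copies.

\subsection{Scaling limits}
Consider a sequence of systems indexed by $N$, with the same $K$, and with time speeded up by $\theta_N$. Let $R^N_\lambda=(1-\lambda\theta_N\Ah_N)^{-1}$. Let $\iota_N$ map $V_N$ into a compact metric space $E$, write $F_N=F\circ\iota_N$, and set $\m_N=a_N^{-1}\sum_x\pi_x\delta_{\iota_N(x)}$ for some constants $a_N$. When $\m_N\to\m$ weakly, we say that $f^N\to f\in L^1(\m)$ if
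\[
\limsup_{N\to\infty}a_N^{-1}\|f^N-F_N\|\le\|f-F\|_{L^1(\m)}\qquad\text{for all }F\in C(E).
\]

\begin{Cond}\label{cond2}
\begin{enumerate}
\item[(a)] $\m_N\to\m\ne0$ weakly.
\item[(b)] There are a strongly continuous Markov semigroup on $L^1(\m)$ preserving $\m$, with generator $\cA$ and $R_\lambda=(1-\lambda\cA)^{-1}$, and a bounded measurable function $b(z,\alpha)$ on $E\times I$, with slopes in $\alpha$ between two positive constants, such that
\[
R^N_\lambda F_N\to R_\lambda F,\qquad R^N_\lambda\big(b^N(\alpha)F_N\big)\to R_\lambda\big(b(\cdot,\alpha)F\big)
\]
for all $\lambda>0$, $\alpha\in I$ and $F\in C(E)$.
\item[(c)] $\delta_N(\tau\theta_N)\to0$ for every $\tau>0$.
\end{enumerate}
\end{Cond}

These are statements about a single particle.

\begin{Thm}\label{transfer}
Assume Condition \ref{cond2}. Let $\sigma_0:E\to I$ be continuous, and let $\sigma_t$ be the mild solution of $\partial_tb(\sigma)=\cA\sigma$, as defined in Section \ref{sec:prelim}. Let $\mu^N_t$ be the law at time $t\theta_N$ of the process started from $\nu_{\sigma_0\circ\iota_N}$. Then, for each $t\ge0$, there are profiles $\sigma^N_t\to\sigma_t$ with $\dd(\mu^N_t,\nu_{\sigma^N_t})=o(a_N)$. Moreover, for $F\in C(E)$,
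\[
\lim_{N\to\infty}E_{\mu^N_t}\Big|\frac1{a_N}\sum_xF_N(x)\eta_x-\int F\,b(\cdot,\sigma_t)\,d\m\Big|=0 .
\]
\end{Thm}

\subsection{Random environments}
In the examples, $\iota_N(x)=x/N$ and all sites have the same rate $g$. We write $\beta(\phi)$ for the mean of the law proportional to $\phi^k/(g(1)\cdots g(k))$. On $\T_N=\Z/N\Z$ we take $r(x,x+1)=\omega_x=1-r(x,x-1)$, and we put $\zeta_x=(1-\omega_x)/\omega_x$.

\medskip
{\it Transient environments.} Let the $\omega_x$ be i.i.d.\ and bounded away from $0$ and $1$. Suppose that $E\log\zeta_1<0$, that $E\zeta_1^\kappa=1$ for some $\kappa>0$, and that $\log\zeta_1$ is non-arithmetic. With probability tending to one, the series
\[
\phi_x=\omega_x^{-1}\sum_{j\ge0}\zeta_{x+1}\cdots\zeta_{x+j}
\]
converges on $\T_N$ and defines an invariant measure. Let $\phi_*$ be the same series for an i.i.d.\ environment on $\Z$. Let $g(k)=k^a$, and start the process from the product measure with fugacities $\sigma_0(x/N)\phi_x$, where $\sigma_0$ is continuous and positive. We normalize so that $\pi_x=\phi_x^{1/a}$.

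\begin{Thm}\label{transient}
Let $a\kappa\ne1$ and $a_N=\theta_N=N^{\max\{1,1/(a\kappa)\}}$. Every sequence of values of $N$ has a subsequence along which the environments can be realized on one probability space so that, almost surely, $\m_N\to\m\neq0$ and the conclusions of Theorem \ref{transfer} hold, with the following limits.
\begin{enumerate}
\item[(a)] If $a\kappa>1$, let $\bar\beta(\alpha)=E\beta(\alpha\phi_*)$. The limiting mass distribution is $\rho_t(z)dz$, where $\rho$ is the entropy solution of
\[
\partial_t\rho+\partial_z\,\bar\beta^{-1}(\rho)=0,\qquad\rho_0=\bar\beta(\sigma_0).
\]
\item[(b)] If $a\kappa<1$, the random measure $\m$ is purely atomic. The limiting mass distribution is $\sigma_t^{1/a}\,\m$, where $\sigma$ is the mild solution of
\[
\partial_t\,\sigma^{1/a}+\frac{d\sigma}{d\m}=0 ,
\]
the operator $d/d\m$ acting on right-continuous functions.
\end{enumerate}
\end{Thm}

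In (a) the limit is deterministic, so the law of large numbers holds in probability along the full sequence. For $a=1$, the equations are those of \cite{P} and \cite{JP}. In general, the interaction moves the threshold from $\kappa=1$ to $\kappa=1/a$.

\medskip
{\it Balanced environments.} On $\Z^d$, $d\ge2$, let $r(x,x\pm e_i)=\omega_x(i)$, where $\omega$ is stationary, ergodic and bounded between two positive constants. There is a stationary invariant measure $\pi_x>0$ with $E\pi_0=1$; see \cite{La,DG}.

\begin{Thm}\label{balanced}
Let the increments of $g$ lie between two positive constants, and let $\sigma_0\in C_c(\R^d)$ be nonnegative. For almost every environment, the conclusions of Theorem \ref{transfer} hold with $a_N=N^d$, $\theta_N=N^2$ and test functions in $C_c(\R^d)$. With $\bar\beta(\alpha)=E\beta(\alpha\pi_0)$, the limiting density is $\bar\beta(\sigma_t)$, where
\[
\partial_t\bar\beta(\sigma)=\sum_{i=1}^dE[\pi_0\,\omega_0(i)]\,\partial_i^2\sigma .
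\]
\end{Thm}

{\it Sinai-type environments.} On $\T_N$, let $\omega_x=1/2+r^N_x/\sqrt N$. Suppose that $\sum_x(r_x^N)^2=O(N)$, and that $N^{-1/2}\sum_{x\le Nz}r^N_x$ converges uniformly on $[0,1]$ to a continuous function $W$. By Skorokhod's representation, centered i.i.d.\ variables of finite variance can be realized in this way, with $W$ a Brownian motion. Extend $W$ by $W(z+1)=W(z)+W(1)$, and put
\[
\varpi(z)=\int_z^{z+1}e^{4W(z)-4W(y)}dy,\qquad j_W=\tfrac12\big(1-e^{-4W(1)}\big).
\]

\begin{Thm}\label{sinaithm}
Let $g$ satisfy (G1). The invariant measure can be normalized so that $\pi_x-\varpi(x/N)\to0$ uniformly. The conclusions of Theorem \ref{transfer} then hold with $a_N=N$ and $\theta_N=N^2$. The limiting density is $\rho=\beta(\varpi\sigma)$, where
\[
\partial_t\beta(\varpi\sigma)=\partial_z\big(\tfrac12\varpi\,\partial_z\sigma-j_W\sigma\big).
\]
\end{Thm}

For smooth $W$ we have $\frac12\varpi'-2W'\varpi=-j_W$, so this is \eqref{sinai} with $\Phi(\rho)=\varpi\sigma$, written in a form that does not involve $W'$.

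\section{Couplings and resolvents}\label{sec:prelim}

Since each $g_x$ is increasing, the basic coupling preserves order and does not increase $\sum_x|\eta_x-\eta_x'|$ (cf.\ \cite{KL}). Hence $S_t$ preserves domination and is a contraction for $\dd$. Coupling each site monotonically gives
\begin{equation}\label{prod}
\dd(\nu_\sigma,\nu_{\sigma'})=\|b(\sigma)-b(\sigma')\|.
\end{equation}
The semigroup also preserves the class of functions which are $1$-Lipschitz for $\sum_x|\eta_x-\eta'_x|$. By Kantorovich duality and Dynkin's formula,
\begin{equation}\label{stein}
\dd(\mu S_t,\mu)\le t\sup\big\{|E_\mu L\Psi|:\Psi\text{ is $1$-Lipschitz}\big\}.
\end{equation}
By \eqref{ibp}, $E_{\nu_\sigma}L\Psi=\sum_x\pi_x(\Ah\sigma)_xE_{\nu_\sigma}[\Psi(\eta+\delta_x)-\Psi(\eta)]$. Therefore
\begin{equation}\label{lip}
\dd(\nu_\sigma S_t,\nu_\sigma S_{t'})\le|t-t'|\,\|\Ah\sigma\| .
\end{equation}

We now describe the implicit scheme, both for \eqref{ode} and for its limits. Let $\m$, $\cA$ and $b$ be as in Condition \ref{cond2}(b), with the slopes of $b$ in $[c,C]$. The case $\m=\pi$, $\cA=\Ah$ is included, by Lemma \ref{marg}(c). Given $\sigma'$ with values in $I$, the equation
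\begin{equation}\label{implicit}
b(\sigma)-\lambda\cA\sigma=b(\sigma')
\end{equation}
says that $\sigma$ is a fixed point of
\begin{equation}\label{fixed}
\sigma\mapsto R_{\lambda/C}\big(\sigma+C^{-1}\{b(\sigma')-b(\sigma)\}\big).
\end{equation}
This map preserves $I$-valued functions and contracts $L^1(\m)$ by the factor $1-c/C$. So \eqref{implicit} has a unique $I$-valued solution, denoted by $\cJ_\lambda\sigma'$.

Suppose that $b(\sigma_i)-\lambda\cA\sigma_i=f_i$ for $i=1,2$. Since both $b(\alpha)$ and $C\alpha-b(\alpha)$ increase, the same representation gives
\[
C\|\sigma_1-\sigma_2\|\le\|f_1-f_2\|+C\|\sigma_1-\sigma_2\|-\|b(\sigma_1)-b(\sigma_2)\|,
\]
with norms in $L^1(\m)$. That is, $\|b(\sigma_1)-b(\sigma_2)\|\le\|f_1-f_2\|$. In particular,
\begin{equation}\label{steps}
\|b(\cJ^k_\lambda\sigma_0)-b(\sigma_0)\|\le k\lambda\|\cA\sigma_0\| .
\end{equation}

Thus $-\cA\circ b^{-1}$ is accretive and satisfies the range condition, and the Crandall--Liggett theorem \cite{CL} gives the following. The limit $\sigma_t=\lim_k\cJ^k_{t/k}\sigma_0$ exists; it is called the {\it mild solution}. The map $b(\sigma_0)\mapsto b(\sigma_t)$ is a contraction. For $\sigma_0$ in the domain of $\cA$,
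\begin{equation}\label{CL}
\|b(\sigma_t)-b(\cJ_\lambda^k\sigma_0)\|\le\big(|t-k\lambda|+2\lambda\sqrt k\big)\|\cA\sigma_0\| .
\end{equation}
On a finite set, the mild solution is the classical solution of \eqref{ode}.

\section{Proof outline}

We deduce Theorem \ref{main} from one proposition, which is proved in Sections \ref{sec:block} and \ref{sec:entropy}. By contraction we may take $\mu=\nu_{\sigma_0}$, and by rescaling time we may take $\theta=1$. Set
\[
s=\e^{1/12},\qquad\lambda=s^{1/3},\qquad h=\frac{s\lambda}{1-s}.
\]
The distance to be estimated is at most $CM$, so we may assume that $s\le1/2$. Then $h\le\lambda$ and $\e/h\le s^9$.

Let $\cS\mu=\int_0^\infty h^{-1}e^{-t/h}\mu S_t\,dt$ be the law at an independent exponential time of mean $h$. Call a law {\it admissible} if it is a mixture of laws $\nu_\sigma S_t$ with $\sigma:V\to I$. Admissible laws are dominated, and $\cS$ preserves admissibility. Relative entropy is denoted by $H$.

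\begin{Prop}\label{onestep}
Let $\sigma':V\to I$ and $\sigma=\cJ_\lambda\sigma'$. For any admissible $\mu$ and $\gamma$, there is an admissible $\gamma^+$ such that
\begin{align}
\dd(\cS\mu,\gamma^+)&\le(1-s)\,\dd(\mu,\gamma)+s\,\dd(\cS\mu,\nu_{\sigma'})+Cs^2M,\label{A}\\
H(\gamma^+|\nu_\sigma)&\le(1+Cs)H(\gamma|\nu_\sigma)+Cs^2M,\label{B}\\
\dd(\gamma^+,\nu_\sigma)&\le C\sqrt{MH(\gamma|\nu_\sigma)}+C\sqrt s\,M.\label{C}
\end{align}
\end{Prop}

{\it Step 1.} Put $\mu_j=\cS^j\nu_{\sigma_0}$, $\sigma^k=\cJ^k_\lambda\sigma_0$ and $D(j,k)=\dd(\mu_j,\nu_{\sigma^k})$. By \eqref{lip}, \eqref{prod} and \eqref{steps},
\begin{equation}\label{bdry}
D(j,0)\le jhM,\qquad D(0,k)\le k\lambda M .
\end{equation}

{\it Step 2.} Fix $j\ge0$ and $k\ge1$. Starting from $\gamma_0=\nu_{\sigma^k}$, define $\gamma_{i+1}$ by applying Proposition \ref{onestep} to $\mu_{j+i}$ and $\gamma_i$, with $\sigma'=\sigma^{k-1}$. Let $n\le\lceil1/s\rceil$. By \eqref{B}, $H(\gamma_i|\nu_{\sigma^k})\le CsM$ for $i\le n$. By \eqref{C}, $\dd(\gamma_n,\nu_{\sigma^k})\le C\sqrt sM$. Iterating \eqref{A}, we obtain
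\[
D(j+n,k)\le(1-s)^nD(j,k)+\sum_{i=0}^{n-1}s(1-s)^iD(j+n-i,k-1)+C\sqrt sM .
\]
We apply this on consecutive intervals of length $\lceil1/s\rceil$. As $(1-s)^{\lceil1/s\rceil}\le e^{-1}$, the errors form a geometric series. Hence, for all $j$,
\begin{equation}\label{rec}
D(j,k)\le(1-s)^jD(0,k)+\sum_{i=0}^{j-1}s(1-s)^iD(j-i,k-1)+C\sqrt sM .
\end{equation}

{\it Step 3.} Following \cite{Ko}, consider $w(j,k)=\{(jh-k\lambda)^2+(j+k)h\lambda\}^{1/2}$. Since $(1-s)h=s\lambda$,
\[
(1-s)\,w(j-1,k)^2+s\,w(j,k-1)^2=w(j,k)^2 .
\]
By concavity, $w(j,k)\ge(1-s)w(j-1,k)+sw(j,k-1)$, and so
\[
w(j,k)\ge(1-s)^jw(0,k)+\sum_{i=0}^{j-1}s(1-s)^iw(j-i,k-1).
\]
Induction on $k$, using \eqref{bdry} and \eqref{rec}, now gives $D(j,k)\le\{w(j,k)+Ck\sqrt s\}M$.

\smallskip
{\it Step 4.} Take $j=\lfloor t/h\rfloor$ and $k=\lfloor t/\lambda\rfloor$. Then $w(j,k)\le\lambda+\sqrt{2t\lambda}$ and $k\sqrt s\le t\sqrt\lambda$. The law $\mu_j$ is that of the process at an independent time with mean $jh$ and variance $jh^2$. Thus \eqref{lip} and \eqref{CL} yield
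\[
\dd(\nu_{\sigma_0}S_t,\mu_j)\le(h+\sqrt{th})M,\qquad\dd(\nu_{\sigma^k},\nu_{\sigma_t})\le(\lambda+2\sqrt{t\lambda})M .
\]
Altogether, $\dd(\nu_{\sigma_0}S_t,\nu_{\sigma_t})\le C(1+t)\sqrt\lambda\,M$, and $\sqrt\lambda=\e^{1/72}$. \qed

\section{Block estimate}\label{sec:block}

\subsection{Entropy production}
For a map $\psi$ from $V$ to a Hilbert space, let
\[
\cE(\psi)=\frac12\sum_{x,y}\pi_xr(x,y)\,|\psi(x)-\psi(y)|^2 .
\]
This is the Dirichlet form of the symmetrized walk. If $\mu$ is admissible and $f=d\mu/d\nu_1$, define $\psi_\mu:V\to L^2(\nu_1)$ by $\psi_\mu(x)=\sqrt{f(\cdot+\delta_x)}$. By \eqref{ibp} and domination, $|\psi_\mu(x)|^2=E_\mu[g_x]/\pi_x\le\Lambda$.

\begin{Lem}\label{entprod}
For admissible $\gamma$ and $\sigma:V\to I$, we have $\cE(\psi_{\cS\gamma})\le CM/h$ and
\[
H(\cS\gamma|\nu_\sigma)\le H(\gamma|\nu_\sigma)+h\sum_x\pi_x(\Ah\sigma)_x\Big(\frac{E_{\cS\gamma}[g_x]}{\sigma_x\pi_x}-1\Big).
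\]
\end{Lem}

\begin{proof}
Let $f=d(\cS\gamma)/d\nu_\sigma$ and $f_x=f(\cdot+\delta_x)$. The dynamics averages densities with respect to $\nu_1$ among configurations with the same number of particles. Hence $|\log f|$ grows at most linearly in that number, and the sums below converge. Since $\gamma=(\cS\gamma)(1-hL)$,
\[
H(\gamma|\nu_\sigma)\ge E_\gamma\log f=H(\cS\gamma|\nu_\sigma)-hE_{\cS\gamma}[L\log f].
\]
By \eqref{ibp} and the inequality $u\log(v/u)\le v-u-(\sqrt v-\sqrt u)^2$,
\[
E_{\cS\gamma}[L\log f]\le\sum_{x,y}\sigma_x\pi_xr(x,y)\,E_{\nu_\sigma}\big[f_y-f_x-(\sqrt{f_y}-\sqrt{f_x})^2\big].
\]
The linear terms add up to $\sum_x\pi_x(\Ah\sigma)_xE_{\nu_\sigma}f_x$. As $E_{\nu_\sigma}f_x=E_{\cS\gamma}[g_x]/(\sigma_x\pi_x)$ and $\sum_x\pi_x(\Ah\sigma)_x=0$, the second claim follows.

For $\sigma\equiv1$ we obtain $2h\,\cE(\psi_{\cS\gamma})\le H(\gamma|\nu_1)$. By Lemma \ref{marg}(c), $H(\nu_\sigma|\nu_1)\le CM$ for all $\sigma:V\to I$. This bound is preserved by the dynamics and by mixtures, so it holds for $\gamma$.
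\end{proof}

\subsection{Construction of the blocks}
We say that a partition of $V$ into blocks $B$ is {\it adapted} to $\psi$ if it has at most $2s^6M$ blocks and
\begin{equation}\label{adapted}
\sum_B\sum_{x,y\in B}\frac{\pi_x\pi_y}{\pi(B)}\,|\psi(x)-\psi(y)|\le Cs^3M .
\end{equation}
By Schwarz's inequality, such a partition satisfies
\begin{equation}\label{sqrt}
\sum_B\sqrt{\pi(B)}\le2s^3M .
\end{equation}

\begin{Lem}\label{partition}
If $|\psi(x)|\le C$ for all $x$ and $\cE(\psi)\le CM/h$, then there is a partition adapted to $\psi$.
\end{Lem}

\begin{proof}
Let $O_x=\{y:|\psi(y)-\psi(x)|\le s^3\}$ and $U=\{x:\pi(O_x)<s^{-6}\}$. We first show that $U$ has small mass. By the spectral theorem,
\[
\sum_x\pi_xp_{\e/2}(x,O_x^c)\le s^{-6}\sum_{x,y}\pi_xp_{\e/2}(x,y)|\psi(x)-\psi(y)|^2\le s^{-6}\e\,\cE(\psi)\le Cs^3M .
\]
By Schwarz's inequality and reversibility, $p_{\e/2}(x,O_x)^2\le\pi(O_x)\,p_\e(x,x)/\pi_x$. Therefore
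\[
\sum_{x\in U}\pi_xp_{\e/2}(x,O_x)\le s^{-3}\sum_x\sqrt{\pi_x\min\{\pi_x,p_\e(x,x)\}}\le s^{-3}M\sqrt{\delta(\e)}\le s^3M .
\]
Adding the two bounds gives $\pi(U)\le Cs^3M$.

Choose a maximal set of centers in $V\setminus U$ whose images under $\psi$ are more than $2s^3$ apart. Their sets $O_x$ are disjoint, so there are at most $s^6M$ centers. Assign each point of $V\setminus U$ to a center with nearest image, and let $U$ be one more block. On each of the other blocks, $\psi$ has oscillation at most $4s^3$, and \eqref{adapted} follows.

Finally, $p_\e(x,x)\ge\pi_x/M$ gives $\delta(\e)\ge\min\{1,1/M\}$. Thus $M\ge s^{-12}$, and $s^6M+1\le2s^6M$.
\end{proof}

\subsection{Replacement by a mixture of product measures}
For a block $B$, let $m_B(\alpha)=\sum_{x\in B}\pi_xb_x(\alpha)$, and let $\alpha_B:m_B(I)\to I$ be its inverse. Let $y_B(\eta)$ be the point of the interval $m_B(I)$ nearest to $\eta(B)=\sum_{x\in B}\eta_x$. For $y\in\prod_Bm_B(I)$, let $\nu^y$ be the product measure whose profile equals $\alpha_B(y_B)$ on $B$. By \eqref{prod},
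\begin{equation}\label{prod2}
\dd(\nu^y,\nu^{y'})=\sum_B|y_B-y'_B| .
\end{equation}

\begin{Lem}[Block estimate]\label{block}
Let $\mu$ be admissible, let the partition be adapted to $\psi_\mu$, and put $\bar\mu=E_\mu[\nu^{y(\eta)}]$. Then
\[
\dd(\mu,\bar\mu)+\sum_B\sum_{x\in B}\big|E_\mu[g_x]-\pi_xE_\mu[\alpha_B(y_B)]\big|\le Cs^2M .
\]
\end{Lem}

\begin{proof}
Consider the zero-range process with the same $g_x$, and with rate $\pi_y/\pi(B)$ from $x$ to $y$ whenever both lie in a block $B$. Denote its generator by $L'$ and its semigroup by $S'_t$. The statements of Section \ref{sec:prelim} apply to it, and every $\nu^y$ is invariant for it. We show that this process barely moves $\mu$, and yet brings it close to $\bar\mu$.

Let $f=d\mu/d\nu_1$ and let $\Psi$ be $1$-Lipschitz. Write $f_x=f(\cdot+\delta_x)$ and $\Psi_x=\Psi(\cdot+\delta_x)$. By \eqref{ibp} and symmetrization,
\[
E_\mu L'\Psi=\frac12\sum_B\sum_{x,y\in B}\frac{\pi_x\pi_y}{\pi(B)}\,E_{\nu_1}\big[(f_x-f_y)(\Psi_y-\Psi_x)\big].
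\]
Here $|\Psi_y-\Psi_x|\le2$ and $E_{\nu_1}|f_x-f_y|\le2\sqrt\Lambda\,|\psi_\mu(x)-\psi_\mu(y)|$. From \eqref{stein} and \eqref{adapted},
\begin{equation}\label{still}
\dd(\mu,\mu S'_t)\le Cts^3M .
\end{equation}

Now sample $\eta$ from $\mu$, and then $\xi$ from $\nu^{y(\eta)}$. Let $\Delta_*=\sum_B|\eta(B)-\xi(B)|$. Domination and Lemma \ref{marg}(c) give $E|\eta(B)-y_B(\eta)|\le C\sqrt{\pi(B)}$. The variance bound gives the same for $E|\xi(B)-y_B(\eta)|$. By \eqref{sqrt}, $E\Delta_*\le Cs^3M$.

We let both configurations evolve by $L'$, coupled as follows. At rate $g_x(\eta_x)\wedge g_x(\xi_x)$, they make the same jump from $x$. The excess rates are $e^\pm_x=(g_x(\eta_x)-g_x(\xi_x))^\pm$, with sums $e_B^\pm$ over $B$. For $x,x'\in B$, at rate $e^+_xe^-_{x'}/(e_B^+\vee e_B^-)$, an $\eta$-particle at $x$ and a $\xi$-particle at $x'$ jump to a common site. What remains of the excess rates is used for jumps of one configuration alone. Targets always have law $\pi_\cdot/\pi(B)$.

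No transition increases $\Delta=\sum_x|\eta_x-\xi_x|$, and $\Delta_*$ is conserved. A paired jump lowers $\Delta$ by $2$, and such jumps occur in $B$ at total rate $e_B^+\wedge e^-_B$. The smaller of the two sums $\sum_{x\in B}(\eta_x-\xi_x)^\pm$, added over $B$, equals $(\Delta-\Delta_*)/2$. Both marginals remain dominated, so Lemma \ref{marg}(a),(b) give
\[
\frac d{dt}E\Delta\le-c\ell^{-K}\big(E\Delta-E\Delta_*-CMe^{-c\ell}\big).
\]

Take $\ell$ of order $\log(1/s)$ so that $e^{-c\ell}\le s^3$, and take $t=C\ell^{K+1}$. As $E\Delta\le CM$ initially, we have $E\Delta\le Cs^3M$ at time $t$. The law of $\xi$ is still $\bar\mu$. With \eqref{still}, this gives $\dd(\mu,\bar\mu)\le C\ell^{K+1}s^3M$. By Lemma \ref{marg} again,
\[
\sum_x|E_\mu g_x-E_{\bar\mu}g_x|\le C\ell^{2K+1}s^3M .
\]
It remains to note that $\ell^{2K+1}s\le C$, and that $E_{\bar\mu}g_x=\pi_xE_\mu\alpha_B(y_B)$ for $x\in B$.
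\end{proof}

\section{Relative entropy estimate}\label{sec:entropy}

We now prove Proposition \ref{onestep}. By \eqref{implicit},
\begin{equation}\label{hA}
h\,\Ah\sigma=\frac s{1-s}\,\{b(\sigma)-b(\sigma')\}.
\end{equation}
In particular, $|h\Ah\sigma|\le Cs$ at every site. This pointwise bound is the regularity of the implicit scheme mentioned in the introduction. It implies that $\cE(\sigma)=-\sum_x\pi_x\sigma_x(\Ah\sigma)_x\le CM/h$.

Apply Lemma \ref{partition} to the direct sum of $\psi_{\cS\mu}$, $\psi_{\cS\gamma}$ and $\sigma$; this is allowed by Lemma \ref{entprod}. We obtain a partition adapted to all three. Put $v_B=\sum_{x\in B}\pi_xb_x(\sigma'_x)\in m_B(I)$, and define
\[
\gamma^+=E_{\cS\gamma}\big[\nu^{(1-s)y(\xi)+sv}\big].
\]
In words, we run the process for an exponential time, move each block mass a fraction $s$ of the way to $v_B$, and resample. The law $\gamma^+$ is admissible.

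\medskip\noindent{\it Proof of \eqref{A}.}
Let $(\eta,\xi)$ be an optimal coupling of $\cS\mu$ and $\cS\gamma$. By Lemma \ref{block} and \eqref{prod2},
\[
\dd(\cS\mu,\gamma^+)\le(1-s)E\sum_B|y_B(\eta)-y_B(\xi)|+sE\sum_B|y_B(\eta)-v_B|+Cs^2M .
\]
The first expectation is at most $\dd(\cS\mu,\cS\gamma)\le\dd(\mu,\gamma)$. The second is at most $E\sum_B|\eta(B)-v_B|$. Since $v_B$ is the mean of $\eta(B)$ under $\nu_{\sigma'}$, the variance bound and \eqref{sqrt} show that this is at most $\dd(\cS\mu,\nu_{\sigma'})+Cs^3M$. \qed

\medskip\noindent{\it Proof of \eqref{B} and \eqref{C}.}
Let $\bar\sigma$ equal, on each block $B$, the $\pi$-average $\bar\sigma_B$ of $\sigma$. Put $u_B=m_B(\bar\sigma_B)$. By \eqref{adapted}, $\|\sigma-\bar\sigma\|\le Cs^3M$. The derivative of $\log\nu_\sigma(\eta)$ in $\sigma_x$ is $\{\eta_x-\pi_xb_x(\sigma_x)\}/\sigma_x$. Hence, for every admissible $\gamma'$,
\begin{equation}\label{change}
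|H(\gamma'|\nu_\sigma)-H(\gamma'|\nu_{\bar\sigma})|\le Cs^3M .
\end{equation}

For $y\in m_B(I)$, let
\[
z_B(y)=\alpha_B(y)/\bar\sigma_B,\qquad\mathcal I_B(y)=\int_{u_B}^y\log z_B(y')\,dy' .
\]
Then $\mathcal I_B$ is the Cram\'er transform of $\eta(B)$ under $\nu_{\bar\sigma}$, and $H(\nu^y|\nu_{\bar\sigma})=\sum_B\mathcal I_B(y_B)$. By Lemma \ref{marg}(c), up to constant factors,
\begin{equation}\label{quad}
\mathcal I_B''\asymp\frac1{\pi(B)},\qquad\mathcal I_B(y)\asymp\frac{(y-u_B)^2}{\pi(B)}\asymp\pi(B)\,(z_B(y)-1)^2 .
\end{equation}
Below, $E$ is expectation over $\xi$ with law $\cS\gamma$, and we abbreviate $y_B=y_B(\xi)$, $z_B=z_B(y_B)$ and $G=E\sum_B\mathcal I_B(y_B)$.

We first bound $G$. Under $\nu_{\bar\sigma}$, the variables $\mathcal I_B(y_B)$ are independent, and by Chernoff's bound each exceeds $q$ with probability at most $2e^{-q}$. So $\exp\{(1-s^3)\mathcal I_B(y_B)\}$ has mean at most $2s^{-3}$. The entropy inequality gives
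\[
(1-s^3)G\le H(\cS\gamma|\nu_{\bar\sigma})+2s^6M\log(2s^{-3}).
\]
As $G\le CM$, \eqref{change} shows that $G\le H(\cS\gamma|\nu_\sigma)+Cs^3M$.

Next, insert \eqref{hA} in Lemma \ref{entprod}. By Lemma \ref{block}, we may replace $E[g_x]$ by $\pi_xE\alpha_B(y_B)$ for $x\in B$. We may also replace $\sigma$ by $\bar\sigma$, and $s/(1-s)$ by $s$. Each replacement costs at most $Cs^2M$. Thus
\begin{equation}\label{G}
G\le H(\gamma|\nu_\sigma)+sE\sum_B(u_B-v_B)(z_B-1)+Cs^2M .
\end{equation}
Since $|u_B-v_B|\le C\pi(B)$, it follows that $G\le H(\gamma|\nu_\sigma)+CsM$.

On the other hand, \eqref{change}, convexity of the entropy and Taylor's formula give
\begin{align*}
H(\gamma^+|\nu_\sigma)&\le E\sum_B\mathcal I_B\big(y_B+s(v_B-y_B)\big)+Cs^3M\\
&\le G+sE\sum_B(v_B-y_B)\log z_B+Cs^2M\\
&\le G-sE\sum_B(u_B-v_B)\log z_B+Cs^2M .
\end{align*}
The last line uses $(y_B-u_B)\log z_B\ge0$. When \eqref{G} is substituted, the terms linear in $z_B-1$ cancel:
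\[
H(\gamma^+|\nu_\sigma)\le H(\gamma|\nu_\sigma)+sE\sum_B(u_B-v_B)(z_B-1-\log z_B)+Cs^2M .
\]
By \eqref{quad}, the middle term is at most $CsG$. This proves \eqref{B}.

Finally, by \eqref{prod}, \eqref{quad} and Schwarz's inequality,
\[
\dd(\gamma^+,\nu_\sigma)\le E\sum_B|y_B-u_B|+CsM\le C\sqrt{MG}+CsM,
\]
which gives \eqref{C}. The proof of Theorem \ref{main} is complete. \qed

\section{Identification of limit equations}

We prove Theorem \ref{transfer}. Let $\sigma^N_t$ be the solution of \eqref{ode} at time $t\theta_N$, started from $\sigma_0^N$. The first lemma is a Trotter--Kato argument in the spirit of \cite{BP}.

\begin{Lem}\label{trotter}
Assume Condition \ref{cond2}(a),(b), and let $\sigma_0^N=\sigma_0\circ\iota_N$. Then $\sigma^N_t\to\sigma_t$ and, for $F\in C(E)$,
\[
a_N^{-1}\sum_x\pi_xF_N(x)\,b^N_x(\sigma^N_t(x))\to\int F\,b(\cdot,\sigma_t)\,d\m .
\]
\end{Lem}

\begin{proof}
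Let $f^N\to f$ be $I$-valued, and let $F$ be bounded and continuous. We claim that
\begin{equation}\label{claim}
R^N_\lambda f^N\to R_\lambda f,\qquad R^N_\lambda\big(F_N\,b^N(f^N)\big)\to R_\lambda\big(F\,b(f)\big).
\end{equation}
The resolvents are contractions and $b^N$, $b$ are uniformly Lipschitz, so we may assume that $f$ is continuous and $f^N=f\circ\iota_N$. Let $\chi_i$ be the hat functions of a fine grid $\{\alpha_i\}$ in $I$. Then $b^N(f^N)$ is uniformly close to $\sum_i\chi_i(f^N)b^N(\alpha_i)$, and likewise for $b(f)$. Condition \ref{cond2}(b) applies to each term, and \eqref{claim} follows.

By \eqref{claim}, each iterate of the map \eqref{fixed} converges as $N\to\infty$. The contraction factor of this map is uniform, so $\cJ^N_\lambda f^N\to\cJ_\lambda f$. The same then holds for any fixed number of implicit steps.

If the initial profile is replaced by $R^N_\lambda\sigma^N_0$, then $\|\theta_N\Ah_NR^N_\lambda\sigma_0^N\|=O(a_N/\lambda)$. The bound \eqref{CL} is then uniform in $N$, and the corresponding solutions converge. Letting $\lambda\downarrow0$ and using contraction, we obtain $\sigma^N_t\to\sigma_t$. The last assertion follows by integrating \eqref{claim}, since resolvents preserve mass.
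\end{proof}

This proof and the construction of mild solutions also apply when $V_N=\Z^d$, $E=\R^d$ and $I=[0,\Lambda]$, with integrable profiles and test functions in $C_c(E)$. One needs only that $b^N$ and $b$ vanish at $0$ and have slopes between two positive constants on $I$.

\begin{Lem}\label{qual}
Suppose that $\delta_N(\tau\theta_N)\to0$ for each $\tau>0$, and that $\sigma^N_0:V_N\to I$ satisfies
\[
\lim_{\lambda\downarrow0}\limsup_{N\to\infty}M_N^{-1}\|R^N_\lambda\sigma^N_0-\sigma^N_0\|=0 .
\]
Then $\dd(\nu_{\sigma^N_0}S_{t\theta_N},\nu_{\sigma^N_t})=o(M_N)$.
\end{Lem}

\begin{proof}
For fixed $\lambda$, the profile $R^N_\lambda\sigma^N_0$ satisfies Condition \ref{cond} with $\theta=\lambda\theta_N/\Lambda$ and some $\e_N\to0$. Apply Theorem \ref{main} to this profile. By \eqref{prod} and contraction, returning to $\sigma^N_0$ costs at most $C\|R^N_\lambda\sigma^N_0-\sigma^N_0\|$.
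\end{proof}

Under Condition \ref{cond2}, the hypothesis of Lemma \ref{qual} holds by strong continuity of the limit semigroup. Theorem \ref{transfer} follows from the two lemmas and \eqref{lln}. \qed

\medskip
To check Condition \ref{cond2}(c), we use a standard bound (cf.\ \cite{BCK}). Let $O\ni x$ be connected, and let $\mathrm{Res}(O)$ be the sum of $1/c(y,y')$ over its edges. Then
\begin{equation}\label{return}
p_\tau(x,x)/\pi_x\le2/\pi(O)+\mathrm{Res}(O)/\tau .
\end{equation}
Indeed, $u=p_\tau(x,\cdot)/\pi$ satisfies $\min_Ou\le1/\pi(O)$ and $\cE(u)\le u(x)/\tau$. Hence $u(x)\le1/\pi(O)+\{\mathrm{Res}(O)u(x)/\tau\}^{1/2}$.

\section{Random environments}

In this section, constants may depend on the example. On $\T_N$, put $U_x=\pi_xr(x,x+1)$. By invariance, $j=U_x-\pi_{x+1}r(x+1,x)$ does not depend on $x$, and
\begin{equation}\label{current}
\pi_x(\Ah\sigma)_x=Q_{x-1}-Q_x,\qquad\text{where}\quad Q_x=U_x(\sigma_x-\sigma_{x+1})+j\sigma_{x+1}.
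\end{equation}
In both one dimensional examples, $\pi_x$ and $c(x,x+1)$ are bounded below and $\theta_N\ge N$. Condition \ref{cond2}(c) therefore follows from \eqref{return}, with $O$ an interval of length $\sqrt N$.

\subsection{Proof of Theorem \ref{transient}}
With $w_x=\pi_x/\phi_x$, the normalized rate is $g_x(k)=\pi_x(k/\pi_x)^a$. As $\pi_x\ge1$, (G2) holds. We have $U_x=\sum_{i\ge0}\zeta_{x+1}\cdots\zeta_{x+i}$ and $j=1$. Solving \eqref{current} for $\sigma$ gives
\begin{equation}\label{average}
\sigma_x=\sum_{i\ge0}k(x,i)\,Q_{x+i},\qquad k(x,i)=\zeta_{x+1}\cdots\zeta_{x+i}/U_x ,
\end{equation}
where $k(x,\cdot)$ is a probability distribution.

\smallskip
{\it Step 1.} We estimate the environment. Fix $0<p<\min\{1,\kappa\}$, so that $q=E\zeta_1^p<1$. Let $U'_x$ be the series for $U_x$ stopped at $i=\lfloor\sqrt N\rfloor$. A product of $i$ distinct factors has $p$-th moment $q^i$, so $\max_x|U_x/U'_x-1|\to0$ in probability. By the Kesten--Goldie theorem \cite{Ke,Go}, the corresponding series on $\Z$ exceeds $t$ with probability asymptotic to a positive multiple of $t^{-\kappa}$. Thus $P(U'_x>t)\le Ct^{-\kappa}$, with a matching lower bound when $t$ is of order $N^{1/\kappa}$.

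For $1\le i\le\sqrt N$, we have $U'_x\le X+\zeta_{x+1}\cdots\zeta_{x+i}U'_{x+i}$, where $X$ is the sum of the first $i$ terms. Both $X$ and the product are independent of $U'_{x+i}$. Markov's inequality with exponent $p$ gives
\begin{equation}\label{pair}
P(U'_x>t,\ U'_{x+i}>t)\le C\big(t^{-2\kappa}+q^it^{-\kappa}\big).
\end{equation}
Sites at a larger distance are independent.

If $a\kappa>1$, then $E\phi_*^{1/a}<\infty$. Truncating the series at a fixed length and using the law of large numbers, we find that, in probability,
\[
\m_N\to E[\phi_*^{1/a}]\,dz,\qquad N^{-1}\sum_x\beta(\alpha\phi_x)\delta_{x/N}\to\bar\beta(\alpha)\,dz .
\]
In this case we set $b(\alpha)=\bar\beta(\alpha)/E\phi_*^{1/a}$.

If $a\kappa<1$, fix $u>0$ and call $x$ {\it deep} when $U'_x>uN^{1/\kappa}$. By the tail bound, $a_N^{-1}\sum(U'_x)^{1/a}$, summed over the other sites, has mean at most $Cu^{1/a-\kappa}$. The number of deep sites has mean of order $u^{-\kappa}$ and, by \eqref{pair}, variance at most $Cu^{-\kappa}+o(1)$. Hence the $\m_N$ are tight, and their limits in law are almost surely nonzero and purely atomic. Under $\nu_\alpha$, the variance bounds of Lemma \ref{marg}(c) show that $\eta_x/\pi_x-b_x(\alpha)$ and $(\eta_x/\pi_x)^a-\alpha$ tend to $0$ in probability as $\pi_x\to\infty$. So $b_x(\alpha)\to\alpha^{1/a}$ at deep sites, and we set $b(\alpha)=\alpha^{1/a}$.

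In both cases, $(b^N(\alpha)-b(\alpha))\,\m_N\to0$ weakly, in probability.

\smallskip
{\it Step 2.} With $m_x=\pi_x/a_N$, define
\[
Y_{N,v}=\sum_xm_x\sum_{0\le i<i'\le vN}k(x,i)\,m_{x+i'} .
\]
We claim that $Y_{N,v}\to0$ in probability, as $N\to\infty$ and then $v\downarrow0$. For $a\kappa>1$ this is clear, since the limit of $\m_N$ has no atoms. For $a\kappa<1$, the terms in which $x$ or $x+i'$ is not deep are negligible as $u\downarrow0$. By \eqref{pair}, two deep sites at a distance between $n$ and $vN$ exist with probability at most $C_u(v+q^n)$. In the remaining terms $x$ is deep and $i<n$, so that $k(x,i)\le C^n/U_x\to0$. This proves the claim.

By Skorokhod's representation, along a subsequence we may realize the environments so that $\m_N$ and all the variables $1\wedge Y_{N,1/n}$ converge almost surely. We may assume that the limits in probability of Step 1 hold almost surely too, for rational and hence for all $\alpha$. By Fatou's lemma, $\liminf_n\limsup_NY_{N,1/n}=0$ almost surely. We fix such a realization.

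\smallskip
{\it Step 3.} We verify Condition \ref{cond2}(b). Let $f^N$ be uniformly bounded with $f^N\m_N\to f\m$ weakly, and let $\sigma^N=R^N_\lambda f^N$. By \eqref{current},
\begin{equation}\label{Qeq}
Q_x-Q_{x-1}=\lambda^{-1}m_x(f^N_x-\sigma^N_x).
\end{equation}
Thus $Q$ has bounded variation, and by \eqref{average} it is bounded. By Helly's theorem, along a subsequence $Q_{\lfloor Nz\rfloor}$ converges almost everywhere to a right-continuous function $\sigma(z)$.

Let $Q^v_x$ be the average of $Q$ over $(x,x+vN]$. By \eqref{average} and \eqref{Qeq},
\[
a_N^{-1}\|\sigma^N-Q^v\|\le CY_{N,v}+o(1),
\]
since $k(x,\cdot)$ gives mass $o(1)$ to $i>\sqrt N$. For fixed $v$, $Q^v$ converges uniformly to $v^{-1}\int_0^v\sigma(\cdot+y)dy$, and this tends to $\sigma$ everywhere as $v\downarrow0$. Hence $\sigma^N\to\sigma$. Passing to the limit in \eqref{Qeq}, we obtain
\[
\sigma+\lambda\,d\sigma/d\m=f .
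\]

As $\m\ne0$, this equation has exactly one periodic solution, so the whole sequence converges. The solution is an average of $f$ over the points to the left of $z$, with $z$ included. For $\m$-almost every $z$, this average concentrates at $z$ as $\lambda\downarrow0$. By the Hille--Yosida theorem, $\cA=-d/d\m$ generates a semigroup as in Condition \ref{cond2}(b), and Theorem \ref{transfer} applies.

In case (a), each implicit step is absolutely continuous, and so satisfies the time-discrete Kruzhkov inequalities. These pass to the limit, so the mild solution is the entropy solution. \qed

\subsection{Proof of Theorem \ref{balanced}}
We use two results stated in \cite{DG}. First, the environment seen from the walk is stationary and ergodic under the law with density $\pi_0$. Second, let $P_t(x,y)$ be the transition function of the walk, and let $k_t$ be the heat kernel of $\cA=\sum_iE[\pi_0\omega_0(i)]\partial_i^2$. Then almost surely, for all $t>0$,
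\[
N^dP_{N^2t}(0,\lfloor Nz\rfloor)/\pi_{\lfloor Nz\rfloor}\to k_t(z)\qquad\text{uniformly in }z .
\]
Under our assumption on $g$, the identity $\operatorname{Cov}(\eta,g(\eta))=\phi$ shows that $\beta'$ lies between two positive constants on $[0,\infty)$. We may therefore work with $I=[0,\Lambda]$.

\smallskip
{\it Step 1.} We verify Condition \ref{cond2}(a),(b). The ergodic theorem gives $\m_N\to dz$. With the local limit theorem, it also gives
\[
e_N(\omega)=\sum_y\big(P_{N^2t}(0,y)-N^{-d}\pi_yk_t(y/N)\big)^+\to0 .
\]
Let $F\in C_c(\R^d)$ be nonnegative. The reversed semigroup maps $F_N$ to $\pi_y^{-1}\sum_x\pi_xF_N(x)P_{N^2t}(x,y)$. We compare this with $N^{-d}\sum_x\pi_xF_N(x)k_t((y-x)/N)$, which converges to $k_t*F$. The positive part of the difference has norm $o(N^d)$, by the ergodic theorem applied to $\pi_0\sup_{N\ge N_0}e_N$. The two functions have asymptotically the same mass, so the negative part is $o(N^d)$ as well. Integrating in $t$ gives $R^N_\lambda F_N\to R_\lambda F$.

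The bounded stationary field $b_x(\alpha)=\beta(\alpha\pi_x)/\pi_x$ has mean $\bar\beta(\alpha)$ under the weighted law. By the mean ergodic theorem for the reversed environment process, $b_\cdot(\alpha)-\bar\beta(\alpha)$ is a limit, in the weighted $L^1$ norm, of fields $\Ah u$ with $u$ bounded and stationary. For smooth $F$, we have $F_N\Ah u=\Ah(F_Nu)+O(1/N)$, with an error supported on $O(N^d)$ sites. Moreover $\|R^N_\lambda\Ah(F_Nu)\|\le2\|F_Nu\|/(\lambda N^2)$. This gives the second limit in Condition \ref{cond2}(b). Hence Lemma \ref{trotter} holds on $\Z^d$.

\smallskip
{\it Step 2.} It remains to show that $\dd(\mu^N_t,\nu_{\sigma^N_t})=o(N^d)$. We collapse the complement of $[-nN,nN]^d$ to a single site $\partial$, with $\pi_\partial=1$, keeping all the flows $\pi_xr(x,y)$ across the boundary. Then $\pi$ is invariant for the resulting finite chain.

The infinite system and the collapsed system have the same mass, and both dominate the system killed on leaving the box. Each particle is a martingale with bounded jump rate, so the mass killed by time $tN^2$ has mean at most $CtN^d/n^2$ for large $n$. The two systems differ by at most twice this amount. The same comparison holds for \eqref{forward}, which preserves order and is the forward equation of a walk with the bounded rates $r(x,y)\Phi(\rho_x)/\rho_x$. It also holds for $R^N_\lambda$, with $\lambda$ in place of $t$.

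For fixed $n$, the collapsed chain satisfies $\delta_N(\tau N^2)\to0$. This follows from the ergodic theorem and \eqref{return}, with $O$ a ball of large fixed radius. Together with Step 1, this shows that Lemma \ref{qual} applies to the collapsed chain and the profile $\sigma_0(\cdot/N)+u$, for any $u>0$. By contraction, removing $u$ costs at most $Cu(nN)^d$. We conclude by letting $N\to\infty$, then $u\downarrow0$, and then $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{sinaithm}}
Take
\[
U_x=\frac1{2N}\sum_{i=0}^{N-1}\zeta_{x+1}\cdots\zeta_{x+i},\qquad\pi_x=\frac{U_x}{\omega_x},\qquad j=\frac{1-\zeta_1\cdots\zeta_N}{2N}.
\]
Then $U_x-\zeta_{x+1}U_{x+1}=j$, so $\pi$ is invariant. We have $\log\zeta_x=-4r^N_x/\sqrt N+O(|r^N_x|^3N^{-3/2})$. The errors sum to $o(1)$, because $\max_x|r^N_x|=o(\sqrt N)$. Hence $\pi$ and $2U$ converge uniformly to $\varpi$, and $Nj\to j_W$. We set $\m=\varpi\,dz$ and $b(z,\alpha)=\beta(\alpha\varpi(z))/\varpi(z)$.

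Let $f^N$ converge uniformly to a continuous $f$, and let $\sigma^N=R^N_\lambda f^N$. By \eqref{current}, $NQ$ has increments $O(1/N)$. It is bounded, since $\sum_x(Q_x-j\sigma^N_{x+1})/U_x=0$. Therefore $\sigma^N$ also has increments $O(1/N)$. By the Arzel\`a--Ascoli theorem, $\sigma^N$ and $NQ$ converge uniformly along subsequences, and every limit solves
\[
\varpi\sigma-\lambda\,\partial_z\big(\tfrac12\varpi\,\partial_z\sigma-j_W\sigma\big)=\varpi f .
\]
Since $\int\sigma\,\partial_z\sigma\,dz=0$, the associated bilinear form is coercive on $H^1(\T)$. So the solution is unique, and it defines the resolvent of a strongly continuous Markov semigroup preserving $\m$. Condition \ref{cond2} holds, and Theorem \ref{transfer} applies. \qed

\end{document}
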